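\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\TeV}{\mathrm{TeV}}
\begin{document}

\begin{center}
{\Large\bf On the largest supersymmetric contribution\\ to $C_{10}$ in $B\to X_s\,l^+l^-$ decays}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\hrule
\begin{center}{\bf Abstract}\end{center}
We bound the one-loop superpartner contribution to the semileptonic coefficient $C_{10}$ in the minimal supersymmetric standard model with arbitrary soft terms, to all orders in the mass insertions. If the vacuum is stable, the sleptons are heavier than $m_Z$, and the squarks and gluino are heavier than $M\ge1$ TeV, then
$|\delta C_{10}|\le[0.23\ln(M^2/m_Z^2)+1.62]\,(\TeV/M)^2$.
For a long-lived vacuum the constant $1.62$ becomes $2.62$. We also determine exactly the leading term, at large $M$, of the maximum of $|\delta C_{10}|$ over all soft terms. Limits follow on how far the branching ratio (BR) and energy asymmetry (AS) can depart from the values fixed by the dipole coefficients.
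\vskip 3mm\hrule\vskip 5mm

Rare $b\to s$ transitions test the flavour structure of supersymmetry (SUSY) breaking. To interpret a deviation from the standard model (SM), one needs to know the largest effect that SUSY can produce. The minimal supersymmetric standard model (MSSM) has about a hundred soft parameters, so a scan cannot settle this question.

Gabrielli and Khalil \cite{GK} scanned universal, non-universal and $U(2)$-symmetric boundary conditions at the GUT scale. They found that $B\to X_s\,l^+l^-$ is modified almost entirely through the dipole coefficient $C_7$. Their largest enhancements, by factors of 2.5--3, need a reversed sign of $C_7$, which data later disfavoured \cite{GHM}. This leaves the question of how large the semileptonic coefficients can be for general soft terms.

The difficult coefficient is $C_{10}$, because its $Z$ penguin does not decouple when the left-right mass insertions are held fixed \cite{CI,LMSS,BHI}. Vacuum stability \cite{CD} and metastability \cite{Park} limit individual insertions. Such limits were applied to the $Z$ penguin in Refs.~\cite{CI,LMSS,BHI}, and with numerical bounce actions to kaon decays in Ref.~\cite{Endo}. For $b\to s\,l^+l^-$, Behring et al.\ \cite{BGHS} scanned models with one flavour-changing insertion, and Boussejra et al.\ \cite{BMU} sampled 42 parameters. Altmannshofer and Straub \cite{AS} estimated the contributions to $C_9$ and pointed out a logarithmic enhancement for light winos and sleptons. These studies concern chosen textures, spectra or samples.

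In this letter we derive a bound on $C_{10}$ that holds for all textures, phases and mass splittings. We write the $Z$ penguin in terms of the left-right block of the squark propagator, and show that the vacuum condition bounds this block at every loop momentum. We then find the exact asymptotic maximum.

\medskip
We begin with the effective Hamiltonian
\be
H_{eff}\supset-\frac{\lambda_t}{v^2}\frac{\alpha}{4\pi}\,(\bar s_L\gamma_\mu b_L)\left[C_9\,\bar l\gamma^\mu l+C_{10}\,\bar l\gamma^\mu\gamma_5 l\right],
\ee
where $\lambda_t=V_{ts}^*V_{tb}$ and $v=\sqrt2m_W/g\simeq174$ GeV. A tilde denotes the opposite quark chirality. By $\delta C_i$ we mean the sum of the one-loop chargino, neutralino and gluino diagrams in the $R$-parity conserving MSSM. The charged Higgs loop is that of the two-doublet model and can be added separately. We neglect lepton Yukawa couplings and, as in Ref.~\cite{GK}, leave out scalar and tensor operators.

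We assume that the squarks and gluino are heavier than $M\ge1$ TeV, that sleptons and sneutrinos are heavier than $m_Z$, and that $\tan\beta\ge3$. The complex parameters $M_1$, $M_2$ and $\mu$ are arbitrary. Numbers are given for
\be
m_W=80~\mathrm{GeV},\quad s_W^2=0.23,\quad g=0.65,\quad g_s^2\le1.15,\quad|\lambda_t|=0.041,
\ee
with $m_Z=m_W/c_W$. Let $y_i$ be the flavour vector of Yukawa couplings of the quark doublet containing $s_L$ ($i=2$) or $b_L$ ($i=3$). We take $y_t\le0.9$ and $|y_2|\le0.038$ in the up sector. In the down sector we take $y_b\le0.6$ and $|y_2|\le0.012$, which covers $\tan\beta$ up to about 40. We define
\be
L=\int_0^\infty\!\frac{M^2\,dt}{(t+m_Z^2)(t+M^2)}=\frac{\ln(M^2/m_Z^2)}{1-m_Z^2/M^2},\qquad
Y=\frac{|y_2||y_3|+|y_2^\dagger y_3|}{2g^2},
\ee
so that $Y_u\le0.081$ and $Y_d\le0.0086$.

One elementary inequality is used throughout. If the spectrum of a Hermitian matrix $A$ lies in an interval of length $\Lambda$ that contains zero, then subtracting the midpoint gives
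\be
|x^\dagger Ay|\le\tfrac12\Lambda\left(|x||y|+|x^\dagger y|\right).\label{half}
\ee

\medskip
We now put the amplitudes in a form that can be estimated. Equivalent expressions in the mass basis are known \cite{CMW,generic}. In each of the three sectors the quark couples to Weyl fermions $\chi$ and squarks $\phi$ through $\Gamma_i\,\phi^*\chi\, d_{Li}$, with
\be
\Gamma_i=u\otimes e_i+h\otimes y_i .
\ee
Here $e_i$ are orthonormal left-squark flavour vectors, and $y_i$ lies in the right-squark space. The vector $u$ contains the gaugino couplings and $h$ is a unit higgsino vector. With $\omega=\frac13\tan^2\theta_W$,
\be
|u|^2=g^2,\qquad\tfrac12g^2(1+\omega/3),\qquad\tfrac83g_s^2
\ee
for charginos, neutralinos and gluinos respectively. There is no $h$ term for gluinos.

Write the $6\times6$ squark mass-squared matrix as $D+\Delta$, where $D$ contains the LL and RR blocks and $\Delta$ the LR and RL blocks. Let $\cM$ be the fermion mass matrix and $t$ the squared Euclidean loop momentum, and set
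\be
F=(t+\cM^\dagger\cM)^{-1},\qquad G=(t+D+\Delta)^{-1},\qquad0\le G\le\frac1{t+M^2}.
\ee
Integrals over $t$ run from $0$ to $\infty$ unless indicated.

At zero momentum the electromagnetic part of the $Z$ current cancels by the Ward identity. Let $T$, $T_S=\pm\frac12P_L$ and $T_d$ be the third isospin components of the fermions, squarks and external quark, where $P_L$ projects on left squarks. Expanding the propagators to first order in a constant $Z$ field gives the coupling $-(g/c_W)\,\delta g\,Z_\mu\bar s_L\gamma^\mu b_L$, with
\begin{align}
16\pi^2\delta g&=\int t\,dt\;\Gamma_2^\dagger\left\{\tfrac t2F\otimes G(T_S-T_d)G+\cV[T]\otimes G\right\}\Gamma_3,\\
\cV[T]&=F\cM^\dagger T^{\mathsf T}\cM F-\tfrac t2FTF .
\end{align}
The $T_d$ term is the quark field renormalization, and dimensional regularization is understood.

Gauge invariance gives $T_d\Gamma_i=(T_S-T)\Gamma_i$. We insert this symmetrically on both sides. In the part containing $T$ we route the external momentum through the fermion line, which replaces $\frac t2F\otimes G^2$ by $(F-\frac t2F^2)\otimes G$. The integral is then convergent.

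The boxes follow from the Fierz identity. Exchange of a slepton with gaugino coupling vector $\ell$ acts in $C_{10}$ like the fermion vertex with $T$ replaced by $\frac12v^2G_\ell\,\ell\ell^{\mathsf T}$. Here $G_\ell$ is a diagonal element of the slepton propagator, so $0\le G_\ell\le1/(t+m_Z^2)$ for any slepton mixing. Since $Z$ exchange gives $\delta C_{10}=-2\pi\delta g/(\alpha\lambda_t)$, the full result is
\begin{align}
\delta C_{10}&=-\frac{m_W^2}{2s_W^2\lambda_tM^2}\,z,\label{z}\\
z&=\frac{M^2}{g^2m_W^2}\sum_{\rm sectors}\int t\,dt\;\Gamma_2^\dagger\left\{-\tfrac t4F\otimes[G,[G,T_S]]+(J+J^\Box)\otimes G\right\}\Gamma_3,\label{master}\\
J&=\cV[T]+\tfrac12\{F-\tfrac t2F^2,T\},\qquad J^\Box=\tfrac12v^2\sum_\ell G_\ell\,\cV[\ell\ell^{\mathsf T}].\label{J}
\end{align}
For gluinos $J=J^\Box=0$. As a check, two LR insertions $\delta,\delta'$ with a degenerate wino and squarks give $8\pi^2\delta g/g^2=-\frac18\delta\delta'\int t^2dt/(1+t)^5=-\delta\delta'/96$, the known value \cite{CI,Endo}.

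\medskip
Next we derive the constraint from the vacuum. Take $H_u^0=(v+\eta)\sin\beta$, $H_d^0=(v+\eta)\cos\beta$, and a squark field $\phi=(\phi_L,\phi_R)$ of one colour and electric charge $Q$. For $r=1+\eta/v\ge1$ the tree-level potential, measured from the vacuum, satisfies
\be
U\le\lambda v^4(r^2-1)^2+\phi^\dagger(D+r\Delta)\phi+\kappa v^2(r^2-1)|\phi|^2+\tfrac14|\phi|^4 .\label{pot}
\ee
We take $\lambda=0.13$, which covers both the tree-level Higgs quartic and the measured one. For up squarks $\kappa=0.81\ge y_t^2$, because their $D$-term masses are negative. For down squarks $\kappa=0.12\ge(0.424m_Z^2+m_b^2)/v^2$. The last term of Eq.~(\ref{pot}) bounds the squark quartic
\[
|\phi_R^\dagger\hat Y\phi_L|^2+\tfrac{g_s^2}6(|\phi_L|^2-|\phi_R|^2)^2+\tfrac{g^2}8|\phi_L|^4+\tfrac{g'^2}2\left(\tfrac16|\phi_L|^2-Q|\phi_R|^2\right)^2,
\]
where $\hat Y$ is the Yukawa matrix. Indeed the coefficients of $|\phi_L|^4$, $|\phi_R|^4$ and $|\phi_L|^2|\phi_R|^2$ are at most $0.247$, $0.22$ and $0.44$.

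For a unit vector $\hat\phi$, let $\gamma\ge0$ be the least number such that
\[
\hat\phi^\dagger(D+r\Delta)\hat\phi+\gamma v^2(r^2-1)\ge0\quad\text{for all }r\ge1 .
\]
Suppose that $\gamma>a_4\equiv\lambda+\kappa+\frac14$. By minimality this quadratic has a double zero. It therefore equals $\gamma(\eta-\eta_0)^2$, with $\eta_0>0$ and $\gamma\eta_0^2\ge M^2$. Along $\phi=\eta\hat\phi$ we obtain
\begin{gather}
U\le a_2\eta^2-a_3\eta^3+a_4\eta^4,\\
a_2=\gamma\eta_0^2+4\lambda v^2,\qquad a_3=2\gamma\eta_0+2(\gamma-\kappa-2\lambda)v .\nonumber
\end{gather}
Now $\eta_0(\gamma-\kappa-2\lambda)\ge0.12M/\sqrt{1.19}>2\lambda v$, which implies $a_3^2\ge4\gamma a_2>4a_2a_4$. So $U$ becomes negative, and a stable vacuum requires $\gamma\le a_4$.

For a metastable vacuum we impose the usual condition $S\ge400$ on the bounce action. We use the standard variational characterization \cite{CGM}: $S$ is the minimum of $E_K^2/(4|E_U|)$ over configurations with kinetic integral $E_K$ and potential integral $E_U<0$. The profile $\eta=Ae^{-x^2}$ has
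\[
E_K=2\pi^2A^2,\qquad E_U\le\pi^2\left(a_2A^2/4-a_3A^3/9+a_4A^4/16\right).
\]
Optimizing $A$ gives $S\le\pi^2/(4\gamma/81-a_4/16)$. Hence $\gamma\le0.5+1.266\,a_4$.

Since $\hat\phi$ was arbitrary, we have the matrix inequality $D+r\Delta+cv^2(r^2-1)\ge0$ for all $r\ge1$, where
\be
(c_u,c_d)=(1.19,\,0.50)\ \ \text{(stable)},\qquad(2.01,\,1.14)\ \ \text{(long-lived)}.\label{c}
\ee

Changing the sign of $\phi_R$ reverses $\Delta$. Thus $D\ge M^2$, and $D+cv^2r^2\ge\pm r\Delta$ for every $r>0$; for $r<1$ this follows from $D\ge\pm\Delta$. For $t\ge M^2$ choose $cv^2r^2=t$. For $t\le M^2$ choose $cv^2r^2=M^2$ and use $D+M^2\le2M^2(D+t)/(t+M^2)$. We find
\be
\pm\Delta\le\theta\,(D+t),\qquad
\theta=v\sqrt c\times\begin{cases}2M/(t+M^2),&t\le M^2,\\ 1/\sqrt t,&t\ge M^2.\end{cases}\label{theta}
\ee
Inversion reverses the order of positive matrices, so $\bar G=(t+D-\Delta)^{-1}$ obeys $\bar G\ge\frac{1-\theta}{1+\theta}G$. Then $G-\bar G\le2\theta/(t+M^2)$. The largest eigenvalue of $G-\bar G$ is $2\|G_{LR}\|$, and therefore
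\be
\|G_{LR}\|\le w(t)\equiv\frac{\theta(t)}{t+M^2}\le\frac{2v\sqrt c}{M^3}.\label{key}
\ee
This holds however heavy the other squarks are, and however large the trilinear terms which they allow. In units $M=1$, elementary integration gives
\be
\int dt\,\frac{w^2}{cv^2}\left\{t,\ \frac{t^2}{1+t},\ 1,\ \frac{t^2}{(1+t)^2}\right\}=\left\{\frac56,\ \frac{23}{48},\ \frac23+\ln2,\ \frac3{20}\right\}.\label{ints}
\ee

\medskip
We can now estimate Eq.~(\ref{master}), whose terms fall into five groups. We write $J_{uh}=u^\dagger Jh$ and so on, and $m_V=m_W$ for charginos, $m_V=m_Z$ for neutralinos. Sums over these two sectors are understood.

{\it (i) Diagonal squark vertices.} The LL and RR blocks of $[G,[G,P_L]]$ are $2G_{LR}G_{RL}$ and $-2G_{RL}G_{LR}$. We use Eqs.~(\ref{half}), (\ref{key}) and (\ref{ints}), with $tF\le1$ in general and $F\le1/(t+M^2)$ for the gluino:
\be
|z_1|\le\frac{v^2}{m_W^2}\left[\frac{5c}{24}\Big(\frac{|u|^2}{2g^2}+Y\Big)+\frac{23g_s^2}{144g^2}c_d\right]\le0.574\,c_u+2.322\,c_d .\label{z1}
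\ee

{\it (ii) Gaugino--higgsino penguins.} The matrix $B=T^{\mathsf T}\cM+\cM T$ contains only the entries of $\cM$ that break $SU(2)$, and $\sum|B_{ab}|^2=m_V^2/2$. For charginos, $\cM$ and $B$ are the $2\times2$ blocks joining the negative and positive fields. Equation~(\ref{J}) can be rearranged as
\be
J=\tfrac12F(\cM^\dagger B+B^\dagger\cM)F-\tfrac t4[F,[F,T]],\qquad[F,T]=-F(\cM^\dagger B-B^\dagger\cM)F .
\ee
In the mass basis put $p=tF_a$, $q=tF_b$ and $\epsilon=p-q$. Then
\[
J_{ab}=\tfrac14F_aF_b\left[m_aB_{ab}(2+\epsilon)+m_bB_{ba}^*(2-\epsilon)\right].
\]
Since $dp=m_a^2F_a^2\,dt$, the Schwarz inequality gives
\be
\int t^2|J_{ab}|^2dt\le\frac{|B_{ab}|^2+|B_{ba}|^2}{16}\int\left[q^2(2+\epsilon)^2dp+p^2(2-\epsilon)^2dq\right].
\ee
Let $\rho=p+q-2pq\le1$. As $t\,dp/dt=p(1-p)$, and likewise for $q$, the last integrand is
\[
pq\left[4\rho-(4-\rho)\epsilon^2\right]\frac{dt}t\ \le\ pq\left[4\rho-\tfrac83\epsilon^2\right]\frac{dt}t=d\left[\tfrac43pq(p+q)\right].
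\]
Its integral is at most $8/3$. The same argument for $[F,T]$ uses $\int(q^2dp+p^2dq)\le1$.

Now sum over $a,b$. For a Hermitian or anti-Hermitian matrix, an element between orthonormal vectors accounts for at most half of the sum of squares. Also $[F,T]_{uh}=\pm\frac12F_{uh}$. For any gaugino vector $u$ we conclude that
\be
\int t^2|J_{uh}|^2dt\le\frac{m_V^2}{12}|u|^2,\qquad\int t^2|F_{uh}|^2dt\le2m_V^2|u|^2 .\label{L2}
\ee

The LR block of $[G,[G,P_L]]$ is $G_{LR}G_{RR}-G_{LL}G_{LR}$. Subtracting $\frac12(t+M^2)^{-1}$ from $G_{LL}$ and $G_{RR}$ shows that its norm is at most $w/(t+M^2)$. The Schwarz inequality in $t$ then yields
\begin{align}
|z_2|&\le\frac{|u|(|y_2|+|y_3|)\,m_Vv\sqrt c}{g^2m_W^2}\left[\sqrt{\frac{2/3+\ln2}{12}}+\frac18\sqrt{\frac3{10}}\,\right]\nonumber\\
&\le1.272\sqrt{c_u}+0.680\sqrt{c_d}.\label{z2}
\end{align}

{\it (iii) Diagonal fermion vertices.} For a unit vector $x$ with $Tx=\tau x$, define $\xi=(\xi_1,\xi_2)=(\sqrt tFx,-i\cM Fx)$. Equation~(\ref{J}) gives
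\be
J_{xx}=\xi_2^\dagger(T+\tau)\xi_2-\tfrac12\xi_1^\dagger(T-\tau)\xi_1 .\label{diag}
\ee
The vector $\xi$ satisfies $|\xi|^2\le1/t$ and $(\sqrt t+i\mathbb M)\xi=(x,0)$, where $\mathbb M=\left(\begin{smallmatrix}0&\cM^\dagger\\ \cM&0\end{smallmatrix}\right)$.

Let $\Pi$ project on the components that have nonzero weight in Eq.~(\ref{diag}). They couple to the remaining ones only through the $SU(2)$-breaking part $\mathbb M_1$ of $\mathbb M$. Its norm is at most $m_1=\sqrt2m_W$ for charginos and $m_1=m_Z$ for neutralinos. Projecting the equation for $\xi$ gives $\sqrt t\,|\Pi\xi|\le m_1|(1-\Pi)\xi|$, so
\be
t|J_{xx}|\le\frac{n\,m_1^2}{t+m_1^2}.\label{diagb}
\ee
Here $n=1$ for the neutral higgsino and $n=\frac12$ otherwise.

The charged wino admits a better estimate. Put $a=\sqrt2m_W\sin\beta$, $b=\sqrt2m_W\cos\beta$, $d=M_2\mu-ab$, $N=\mathrm{tr}\,\cM^\dagger\cM\ge2|d|$ and $P=t^2+Nt+|d|^2$. Equation~(\ref{diag}) reads
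\[
P^2J_{xx}=\tfrac12|bt-ad|^2+\tfrac t4|aM_2+b\mu^*|^2\le\tfrac12b^2t^2+\tfrac12a^2|d|^2+\tfrac14Nt(a^2+ab),
\]
where we used $a\ge b$. It follows that
\be
0\le tJ_{xx}\le\frac{b^2}{2(t+N)}+\frac{a^2+ab-2b^2}4\,\frac{d}{dt}\frac{t^2}P .
\ee
Since $N\ge m_Z^2$ and $\tan\beta\ge3$, we get $M^2\int tJ_{xx}\,dt/(t+M^2)\le(0.1L+0.5)m_W^2$. We apply Eq.~(\ref{half}) to $G_{LL}$ and $G_{RR}$, and add the charged wino, neutral gaugino and higgsino terms:
\be
|z_3|\le0.05L+0.25+\left[\frac{1+\omega/3}{8c_W^2}+Y_u+\frac{Y_d}{c_W^2}\right]L\le0.31L+0.25 .\label{z3}
\ee

{\it (iv) Gaugino boxes.} The quantity
$\cV[\ell\ell^{\mathsf T}]_{uu}=|\ell^{\mathsf T}\cM Fu|^2-\frac t2|\ell^{\mathsf T}Fu|^2$
is a difference of positive terms. Using $\|\cM F\|\le1/(2\sqrt t)$, and Eq.~(\ref{half}) for $tF$, we find
\be
t\,|\cV[\ell\ell^{\mathsf T}]_{uu}|\le\max\left\{\tfrac14|u|^2|\ell|^2,\ \tfrac18(|u||\ell|+|u\cdot\ell|)^2\right\}.\label{boxb}
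\ee
The pairs $(|\ell|^2,|u\cdot\ell|)/g^2$ are $(1,1)$ for sneutrinos, $(\frac{1+3\omega}2,\frac{1-\omega}2)$ for left sleptons and $(6\omega,\omega)$ for right sleptons. Hence
\be
|z_4|\le\tfrac12(0.5+0.1325+0.0772)L\le0.355L .\label{z4}
\ee

{\it (v) Boxes with higgsino couplings.} For a unit vector, $\int|\cM Fx|^2dt\le1$. We also have $tG_\ell\le1$, $G_\ell\le m_Z^{-2}$ and $\int G_\ell^2dt\le m_Z^{-2}$. Together with Eq.~(\ref{L2}) these give
\begin{align*}
\int t|J^\Box_{uh}|dt&\le\frac{v^2}2|u|\sum_\ell|\ell|^2\Big(\nu+\frac{m_V}{\sqrt2m_Z}\Big),\\
\int t|J^\Box_{hh}|dt&\le\frac{v^2}2\sum_\ell|\ell|^2\Big(\nu+\frac{m_V^2}{m_Z^2}\Big).
\end{align*}
Here $\nu=1$ for neutralinos. For charginos $\nu=0$, because charge conservation removes the first term of $\cV$. With Eqs.~(\ref{half}) and (\ref{key}),
\be
|z_5|\le0.084+\left(0.312\sqrt{c_u}+0.502\sqrt{c_d}\right)\frac{\TeV}M .\label{z5}
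\ee

Adding the five groups, we obtain our first result. For all soft terms with a stable vacuum,
\be
\boxed{\ |\delta C_{10}|\le0.34\left(\frac{\TeV}M\right)^2\left[0.67L+4.05+0.70\,\frac{\TeV}M\right].\ }\label{main}
\ee
For a long-lived vacuum, $4.05$ and $0.70$ are replaced by $6.7$ and $1.0$. The same bounds hold for $\tilde C_{10}$. In that case left and right squarks are exchanged, the gluino coupling is unchanged, and the electroweak terms are smaller because the wino and top Yukawa couplings of the quark are absent.

\medskip
We turn to the sharpness of Eq.~(\ref{main}). Fix $\tan\beta$ and the couplings, and let $M$ grow. All error terms below are uniform in the soft parameters. Groups (i), (ii) and (v) contribute $O(1)$ to $z$. By Eqs.~(\ref{diagb}) and (\ref{boxb}), so does the range $t<m_Z^2$ in groups (iii) and (iv).

For $t>m_Z^2$, let $n_1,n_2,n_\mu$ equal 1 when $|M_1|,|M_2|,|\mu|$ respectively lie below $\sqrt t$, and 0 otherwise. Let $\Theta$ project on these light states. The resolvent identity in $\mathbb M_1$ gives
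\begin{gather}
\sqrt t\,\xi=\Theta(x,0)+O(\varepsilon),\qquad t\,\Pi\xi=-i\Pi\Theta\mathbb M_1\Theta(x,0)+O(m_Z\varepsilon),\label{res}\\
\varepsilon=\frac{m_Z}{\sqrt t}+\sum_{m=M_1,M_2,\mu}\min\Big(\frac{|m|}{\sqrt t},\frac{\sqrt t}{|m|}\Big).\nonumber
\end{gather}
Since $\int_{m_Z^2}^\infty\varepsilon\,dt/t\le14$, these errors also contribute $O(1)$.

The LL blocks of the up and down squark matrices differ by $O(v^2)$. By Eq.~(\ref{theta}), $G^u_{LL}$ and $G^d_{LL}$ then agree up to $O(v^2/M^2)/(t+M^2)$, which is negligible. Substituting Eq.~(\ref{res}) into Eq.~(\ref{diag}) and into $J^\Box_{uu}$, we find
\be
z=M^2\!\int_{m_Z^2}^\infty\!\frac{dt}t\left[k\,(G_{LL})_{23}+\frac{k_u}{g^2}\,y_2^\dagger G^u_{RR}y_3+\frac{k_d}{g^2}\,y_2^\dagger G^d_{RR}y_3\right]+O(1),\label{log}
\ee
where
\begin{align}
k&=n_\mu\left[n_2\cos^2\beta+\tfrac14(n_2+\omega n_1)^2\cos2\beta\right]\nonumber\\
&\quad-\tfrac12n_2\sigma_\nu-\tfrac18(n_2-\omega n_1)^2\sigma_L-\tfrac12\omega^2n_1\sigma_R,\\
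k_u&=-n_\mu n_2\sin^2\beta,\qquad k_d=\tfrac12n_\mu(n_2+3\omega n_1)\cos^2\beta,\nonumber
\end{align}
and $\sigma_\ell=tG_\ell\in[0,1]$.

For $\tan\beta\ge3$ the square bracket is never positive, so $|k|$ is largest at $n_\mu=\sigma_\ell=1$. It then equals $0.909-1.605\cos^2\beta$ for $n_1=n_2=1$, and $0.875-1.5\cos^2\beta$ for $n_1=0$, $n_2=1$. It is below $0.01$ for $n_2=0$. The first value is the largest because $\cos^2\beta\le0.1$, and the same choice maximizes $|k_u|$ and $|k_d|$. Equation~(\ref{half}) now gives $|z|\le KL+O(1)$, with
\begin{align}
K={}&\frac14+\frac{(1-\omega)^2}{16}+\frac{\omega^2}4+\frac{(1+\omega)^2}8|\cos2\beta|-\frac{\cos^2\beta}2\nonumber\\
&+Y_u\sin^2\beta+\frac{Y_d\cos^2\beta}{2c_W^2}.\label{K}
\end{align}

This value is attained. Set the trilinear soft terms to zero, take $m_A=m_{\tilde g}=M$, and keep $M_1$, $M_2$, $\mu$ and the slepton masses at a few times $m_Z$. Give each of $m_Q^2$, $m_U^2$ and $m_D^2$ one eigenvalue $M^2+O(v^2)$ and two eigenvalues $M^4/m_Z^2$. Choose the light eigenvector of $m_Q^2$ along $e_2+e^{i\varphi}e_3$. Choose those of $m_U^2$ and $m_D^2$ along $y_2/|y_2|+e^{i\varphi'}y_3/|y_3|$, with $e^{i\varphi'}y_2^\dagger y_3\ge0$. All three terms of Eq.~(\ref{log}) then saturate Eq.~(\ref{half}) at leading order. The phases in $m_Q^2$ and $m_D^2$ are free, and we use them to align the three terms.

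These spectra have an absolutely stable tree-level vacuum. To see this, take the gauge $H_u^+=0$ and bound each gauge $D$-term by $\frac12D_a^2\ge\langle D_a\rangle D_a-\frac12\langle D_a\rangle^2$. The potential is then at least $m_A^2|\Phi|^2$, where $\Phi$ is the heavy Higgs doublet, plus the sfermion mass terms, the squared Yukawa $F$-terms and two cross terms proportional to $\mu$. The up-type cross term has modulus at most
\[
2|\mu|\left(\cot\beta\,|\tilde U||F_U|+|\Phi||\hat Y_u\tilde Q\tilde U|/\sin\beta\right),
\]
where $\tilde Q,\tilde U$ are the squark fields. The down-type term is obtained by $\sin\beta\leftrightarrow\cos\beta$. Completing squares absorbs both once $M$ is large compared with $|\mu|/(\sin\beta\cos\beta)$.

We thus obtain our second result. For stable and long-lived vacua alike,
\be
\boxed{\ \sup_{\text{soft terms}}|\delta C_{10}|=\frac{m_W^2}{2s_W^2|\lambda_t|M^2}\left[K\ln\frac{M^2}{m_Z^2}+O(1)\right].\ }\label{sharp}
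\ee
For $y_t=0.9$, $K$ rises from $0.45$ at $\tan\beta=3$ to $0.53$ at large $\tan\beta$, to be compared with $0.67$ in Eq.~(\ref{main}). The trilinear terms do not affect $K$. Once the vacuum condition is imposed, the left-right insertions are subleading at large $M$.

\medskip
Finally we apply these results to the observables, for which we also need an estimate of $C_9$. Its boxes obey Eqs.~(\ref{z4}) and (\ref{z5}), and its $Z$ penguin is reduced by $1-4s_W^2$. The photon penguin \cite{CMW,Hisano} has modulus $(v^2/|\lambda_t|)\,|\Gamma_2^\dagger(Q_\chi f_\chi+Q_\phi f_\phi)\Gamma_3|$. Here $Q_\chi+Q_\phi=-\frac13$, and in the mass basis
\[
\{f_\chi,f_\phi\}=\frac16\int_0^1dx\,\frac{\{(1-x)^2(2+x),\ x^3\}}{xm_\phi^2+(1-x)m_\chi^2}.
\]
We have $f_\phi\le1/(18M^2)$. If the charginos are heavier than $m_Z$, then also $f_\chi\le L/(3M^2)$. In the units of $z$, Eq.~(\ref{half}) bounds the chargino, neutralino and gluino photon penguins by $4s_W^2[0.896(L/3+1/27)+0.008+0.068]$. For a stable vacuum we obtain
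\be
|\delta C_9|,\ |\tilde C_9|\le0.34\left(\frac{\TeV}M\right)^2\left[0.66L+0.51+0.70\,\frac{\TeV}M\right].\label{c9}
\ee

Reference~\cite{GK} expresses the non-resonant observables through $R_i=\delta C_i/C_i^{SM}$ and $\tilde R_i=\tilde C_i/C_i^{SM}$ at the weak scale. Let $\mathcal B$ be the muon BR and $\mathcal N$ the product $\mathrm{AS}\times\mathrm{BR}$, each divided by its SM value. Then
\begin{align}
\mathcal B={}&1+1.07R_{10}+0.535R_{10}^2+0.0982R_7+0.0491(R_7^2+\tilde R_7^2)\nonumber\\
&+0.264R_9-0.0467R_7R_9+0.0671R_9^2,\\
\mathcal N={}&1+0.911R_{10}-0.00882R_{10}^2+(0.884R_9-0.625R_7)(1+R_{10}).
\end{align}
For complex coefficients we consider CP averages. For $m_s=0$, the quadratic terms containing $R_9$ or $R_{10}$ are repeated for the $\tilde R_i$, up to sign. The ratio $0.0671/0.535$ fixes $|C_9^{SM}/C_{10}^{SM}|=0.354$ at the weak scale, and we use $|C_{10}^{SM}|\ge4.1$.

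Let $r_{10}$ and $r_9$ be the right sides of Eqs.~(\ref{main}) and (\ref{c9}) divided by $4.1$ and $1.45$, and let $r_7=|R_7|+|\tilde R_7|$. For a decoupled charged Higgs, the departures from the dipole-only predictions obey\footnote{The quoted $\mathcal N$ should vanish at $R_{10}=-1$, so one of $0.911$ and $0.00882$ appears to be misprinted. We enlarge them to $1$ and $0.09$, which covers either correction.}
\begin{align}
|\delta\mathcal B|&\le1.07\,r_{10}(1+r_{10})+(0.264+0.047r_7)r_9+0.135r_9^2,\\
|\delta\mathcal N|&\le(1+0.625r_7)r_{10}+0.884\,r_9(1+2r_{10})+0.18r_{10}^2 .
\end{align}
In the electron channel the first bound is multiplied by $0.68$. Values are given in Table~\ref{tab}. For $M\ge2$ TeV and $r_7\le1$ we find $\mathcal B<1.5$. In this mass range, an enhancement of the size found in Ref.~\cite{GK} therefore requires a large dipole contribution for every choice of soft terms with a stable vacuum.

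\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline
$M$ (TeV)&2&3&5&10\\ \hline
$|\delta C_{10}|$, stable&0.73&0.34&0.13&0.036\\
$|\delta C_{10}|$, long-lived&0.97&0.45&0.17&0.045\\
$|\delta C_9|$, stable&0.43&0.21&0.081&0.024\\
$|\delta\mathcal B|$, stable&32\%&14\%&5.1\%&1.4\%\\
$|\delta\mathcal N|$, stable&54\%&24\%&8.5\%&2.4\%\\ \hline
\end{tabular}
\caption{Upper bounds for arbitrary soft terms. The last two rows are for SM dipole coefficients.}
\label{tab}
\end{table}

We now compare with earlier analyses. The large effects of Refs.~\cite{LMSS,BGHS} involve stops well below 1 TeV and do not conflict with Eq.~(\ref{main}). Scans that impose flavour data on a restricted texture can give smaller values, but those apply only to the points sampled. Equation~(\ref{main}) uses no flavour data, so cancellations in $B\to X_s\gamma$ or $B_s$ mixing cannot evade it. The first three terms of $K$ are the gaugino box logarithms noted in Ref.~\cite{AS}. The $Z$ penguins supply the rest, which is over 40\% of $K$ at large $\tan\beta$.

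Our statements concern one-loop amplitudes and the tree-level potential, and the logarithm is not resummed. We have not determined the $O(1)$ term in Eq.~(\ref{sharp}). The constants in Eq.~(\ref{main}) are not optimal, and at $M=1$ TeV it gives only $|\delta C_{10}|<2.8$.

\section*{\normalsize Conclusions}

We have bounded the complete one-loop superpartner contribution to $C_{10}$ in the MSSM with arbitrary soft terms. A stable or long-lived vacuum bounds the left-right squark propagator, and this makes the $Z$ penguin decouple uniformly with the mass $M$ of the lightest coloured superpartner. At large $M$ the maximal effect is $(0.15\text{--}0.18)\,(\TeV/M)^2\ln(M^2/m_Z^2)$, depending on $\tan\beta$, and explicit spectra with a stable vacuum attain it.

The dipole dominance observed in the scans of Ref.~\cite{GK} thus holds for all soft terms with a stable vacuum, to the accuracy given in Table~\ref{tab}. Conversely, under our assumptions a superpartner contribution $|\delta C_{10}|\ge0.5$ would require a squark or gluino lighter than 2.5 TeV, or 2.9 TeV if the vacuum is only long-lived.

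\end{document}
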